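\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\wR}{\widehat R}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mC}{\mathcal C}

\title{\bf\Large Graphical Tests of Multiple Hypotheses Controlling the False Discovery Rate under Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a step-up procedure that controls the false discovery rate (FDR) for hypotheses arranged in an arbitrary weighted directed graph, of the kind used to recycle significance levels in clinical trials. The graph may contain cycles and zero weights. Control holds in finite samples for positively dependent $p$-values and for arbitrarily dependent e-values, and it holds up to a logarithmic factor for arbitrarily dependent $p$-values. The procedure makes every rejection that the graphical Bonferroni procedure makes, and it runs in polynomial time. It coincides with the procedure of Benjamini and Hochberg (1995) on Holm's graph, and with the known weighted and fixed sequence FDR procedures on the empty graph and on a chain. A variant also controls the familywise error rate for designated primary hypotheses, without splitting the significance level. We prove these properties and give the critical values in closed form for several common graphs.
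\end{abstract}

\section{Introduction}\label{sec:intro}

The graphical procedures of \citet{Bretz09} and \citet{Burman09} are a standard way to test hypotheses of unequal importance. The investigator divides the level~$\alpha$ among the hypotheses and draws weighted arrows that say where the level of a rejected hypothesis goes next. The procedure of \citet{Holm79} and the fixed sequence, fallback and many gatekeeping procedures arise from particular graphs. All of them control the familywise error rate (FWER).

In exploratory studies with many treatments, endpoints or subgroups, the FDR of \citet{BH95} is often the more suitable criterion, and the priorities that a graph expresses remain relevant. Every procedure that controls the FWER also controls the FDR, so validity alone is easy to obtain. The problem is to keep the graph while gaining the power that FDR control allows. We take this to mean a single rule, defined for every graph, that
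\begin{enumerate}[(i)]
\item controls the FDR at level $\alpha$ in finite samples under the positive dependence condition used for the Benjamini--Hochberg (BH) procedure;
\item rejects every hypothesis that the graphical Bonferroni procedure rejects;
\item raises its critical values as discoveries accumulate, and equals the BH procedure on the graph that defines Holm's procedure.
\end{enumerate}
To our knowledge no such rule has been available. The obvious candidates fail, as Section~\ref{sec:fail} shows. In Section~\ref{sec:main} we define one, the \emph{Graphical BH Procedure}. It charges each discovery to the hypotheses through which that discovery could have received its level, in proportions given by a Markov chain on the graph. These charges cover the false discoveries whichever hypotheses are true. Section~\ref{sec:guard} gives a ``guarded'' version with FWER protection for primary hypotheses. Section~\ref{sec:imp} computes the critical values by linear programming and, for several graphs, in closed form. Section~\ref{sec:comp} compares them with those of other procedures. Proofs are in the Appendix.

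The closest work for general graphs is that of \citet{Robertson20}. They extend graphical procedures to the $k$-FWER and to tail probabilities of the false discovery proportion, and derive FDR guarantees from those tail bounds or asymptotically. Step-up graphical procedures for the FWER were given by \citet{Xi19} and \citet{Gou24}. Finite-sample FDR procedures are known for particular acyclic structures: weighted lists \citep{Genovese06}, fixed sequences \citep{Lynch17}, trees \citep{Lynch16}, directed acyclic graphs with logical constraints \citep{Ramdas19}, fallback sequences \citep{Grandhi26}, and online testing \citep{Fischer23}. The idea of discounting the level of a hypothesis by its number of descendants comes from the papers on fixed sequences, trees and acyclic graphs. Descendant counts are of no help when levels are recycled around cycles: in Holm's graph every hypothesis descends from every other. We replace them by ratios of hitting probabilities, known in potential theory as Martin kernels \citep{Doob59}. The passage from our deterministic inequality to FDR control uses the arguments of \citet{BY01}, \citet{Blanchard08} and \citet{Wang22}.

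A different line of recent work represents FDR procedures through e-values for intersection hypotheses \citep{Xu25}, and uses this to enlarge a given procedure \citep{Goeman26,Ramdas26}. It leaves the choice of those e-values to the user, and in general it involves exponentially many intersections. \citet{Hartog25} combine graphs with e-values to control the FWER. Our concern is to derive explicit FDR critical values from the graph itself.

\section{Motivating Example: Several Treatments and Two Endpoints}\label{sec:ex}

Suppose $d\ge2$ treatments are compared with a shared control on a primary and a secondary endpoint. Write $P_a$ and $S_a$ for the two null hypotheses of arm $a$. A secondary claim is of interest only if the primary claim for that arm has been established. A usual graph therefore gives weight $1/d$ to each $P_a$ and weight $0$ to each $S_a$. When $P_a$ is rejected its level passes to $S_a$. When $S_a$ is rejected its level is divided equally among the $P_b$ with $b\ne a$. This graph is strongly connected.

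If both hypotheses have been rejected in $u$ other arms, the graphical Bonferroni procedure tests arm $a$ at level $\alpha/(d-u)$. This is of order $\alpha/d$ even when half of the treatments have been shown to work. The BH procedure does much better in that situation, but it ignores the graph and may reject $S_a$ without $P_a$.

The test statistics are dependent, because the arms share a control and the endpoints are measured on the same patients. One-sided normal statistics with nonnegative correlations satisfy the positive dependence condition below \citep{BY01}, so this is the condition under which we want control. We return to the example in Section~\ref{sec:revisit}.

\section{Control of FDR on a Graph}\label{sec:main}

\subsection{General Notation and Setup}\label{sec:setup}

There are $K$ null hypotheses, indexed by $[K]=\{1,\ldots,K\}$, and $N\subseteq[K]$ is the unknown set of true ones. For a set $R$ of rejected hypotheses put
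\[
\FDP(R)=\frac{|R\cap N|}{\max\{|R|,1\}}.
\]
The FDR is the expectation of this quantity.

A \emph{graph} consists of initial weights $w_k\ge0$ with $\sum_kw_k\le1$, and transition weights $g_{kl}\ge0$ with $g_{kk}=0$ and $\sum_lg_{kl}\le1$. It is fixed in advance. Let $\xi_0,\xi_1,\ldots$ be the Markov chain with initial law $(w_k)$ and transition matrix $G=(g_{kl})$. Any missing mass goes to an absorbing state outside $[K]$. For $k\in J\subseteq[K]$ define
\[
w_k(J)=\Pr(\text{the chain visits $J$, and its first visit is at $k$}).
\]
Then $\sum_{k\in J}w_k(J)\le1$, and $w_k(J)$ can only decrease when $J$ is enlarged.

These are the usual graphical weights \citep[see also][]{Hartog25}. On rejecting $j$, the algorithm of \citet{Bretz09} replaces $w_l$ by $w_l+w_jg_{jl}$. For $l\ne m$ it replaces $g_{lm}$ by $(g_{lm}+g_{lj}g_{jm})/(1-g_{lj}g_{jl})$, or by $0$ if the denominator vanishes. This amounts to deleting from the chain the visits to $j$ and the resulting repetitions, which does not change where it first meets a set not containing $j$. Thus the \emph{graphical Bonferroni procedure} repeatedly rejects any $k\in J$ with $p_k\le\alpha w_k(J)$, where $J$ is the set not yet rejected.

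For $j\in S\subseteq[K]$, let $h_j^S(k)$ be the probability that the chain started at $k$ reaches $j$ without leaving $S$. In particular $h_j^S(j)=1$, and $h_j^S(k)=0$ for $k\notin S$. Put
\begin{equation}\label{lambda}
\lambda_j(S)=\sum_kw_kh_j^S(k)=w_j(S^c\cup\{j\}).
\end{equation}
So $\alpha\lambda_j(S)$ is the Bonferroni level of $j$ once the rest of $S$ has been rejected, and it is nondecreasing in $S$. Let $D_k$ be the set of hypotheses that the chain can reach from $k$, including $k$ itself.

The data enter through $p=(p_1,\ldots,p_K)\in(0,\infty]^K$. We consider three assumptions.
\begin{description}
\item[(V)] For $k\in N$, $\Pr(p_k\le s)\le s$ for all $s>0$.
\item[(P)] Assumption (V) holds. Also, for each $k\in N$ and each coordinatewise increasing Borel set $A$, the probability $\Pr(p\in A\mid p_k\le s)$ is nondecreasing in $s$ where it is defined.
\item[(E)] For $k\in N$, $E(1/p_k)\le1$. That is, $1/p_k$ is an e-value.
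\end{description}
Assumption (P) holds for independent $p$-values. It also holds under the positive regression dependence (PRDS) condition of \citet{BY01}. Assumptions (V) and (E) place no restriction on dependence.

\subsection{The Graphical BH Procedure}\label{sec:proc}

For $j,k\in S$ define the \emph{charge} of $j$ to $k$ by
\begin{equation}\label{kappa}
\kappa_{kj}(S)=\frac{h_j^S(k)}{\lambda_j(S)},
\end{equation}
with $0/0=0$. We use it only when $\lambda_k(S)>0$, and then the numerator vanishes whenever the denominator does (Lemma~\ref{lem:chain}). The average charge to $k$ over a rejection set will determine the level at which $k$ is tested. Because the final rejection set is not known in advance, we use the largest values that the charges could later take.

Let $k\in R\subseteq[K]$. If $\lambda_k(R)=0$, set $t_k(R)=0$. Otherwise set
\begin{equation}\label{levels}
c_{kj}(R)=\max_{S\supseteq R\cup\{j\}}\kappa_{kj}(S)\quad(j\in[K]),\qquad
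\frac1{t_k(R)}=\max_{S\supseteq R}\frac1{|S|}\sum_{j\in S}c_{kj}(R).
\end{equation}
Call $R$ \emph{self-consistent} if $p_k\le\alpha t_k(R)$ for every $k\in R$. The procedure is as follows.
\begin{enumerate}
\item Set $R=[K]$.
\item Compute $t_k(R)$ for $k\in R$, and remove from $R$ every $k$ with $p_k>\alpha t_k(R)$.
\item If something was removed, return to Step 2. Otherwise stop, and reject the hypotheses in the final set, which we denote by $\wR$.
\end{enumerate}

We make three remarks about the definition.
\begin{enumerate}[(A)]
\item Both maxima in \eqref{levels} range over fewer sets when $R$ grows, so $t_k(R)$ is nondecreasing in $R$. Hence no member of a self-consistent set is ever removed in Step 2. Since $\wR$ is itself self-consistent, it is the largest self-consistent set. It follows that decreasing any $p_k$ can only enlarge $\wR$.
\item The restrictions built into the graph are respected. Since $p_k>0$, each $k\in\wR$ has $\lambda_k(\wR)>0$. So $k$ is the end of a path of rejected hypotheses that starts at a hypothesis with positive initial weight.
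\item The maxima in \eqref{levels} involve exponentially many sets, but both can be computed in polynomial time. See Section~\ref{sec:lp}.
\end{enumerate}

Our main result follows. Put
\[
W=\sum_{k\in N}w_k(N)\le1,\qquad
\Delta=1+\log\max\Big\{1,\ \sum_{k=1}^Kt_k([K])\Big\}.
\]

\begin{theorem}\label{thm:main}
Fix $\alpha\in(0,1)$ and any graph.
\begin{enumerate}[(a)]
\item For all $k\in R\subseteq[K]$,
\begin{equation}\label{gain}
\lambda_k(R)\left(1+\frac{|R\setminus D_k|}{|D_k|}\right)\le t_k(R)\le K\lambda_k(R).
\end{equation}
For every $p$, the set $\wR$ contains all rejections of the graphical Bonferroni procedure at level $\alpha$.
\item Under {\rm(P)}, $\FDR\le W\alpha\le\alpha$.
\item Under {\rm(E)}, $\FDR\le W\alpha\le\alpha$.
\item Under {\rm(V)}, $\FDR\le\Delta\alpha$, and $\Delta\le1+2\log K$.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:closed} below, this gives (i)--(iii) of the Introduction. The proof rests on an identity. If $j\in N\cap S$ and $\lambda_j(S)>0$, then
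\begin{equation}\label{identity}
\sum_{k\in N\cap S}w_k(N\cup S^c)\,\kappa_{kj}(S)=1.
\end{equation}
The charges do not depend on $N$, yet for every $N$ they account for each false discovery exactly once.

\section{A Guarded Procedure Controlling FDR and a Partial FWER}\label{sec:guard}

A study may require familywise protection for a prespecified set $\mQ\subseteq[K]$ of primary hypotheses, while FDR control suffices overall. The same charges provide both. Define
\begin{equation}\label{guardlevels}
t_k^{\mQ}(R)=\min\Big\{t_k(R),\ \min_{j\in\mQ}\frac1{c_{kj}(R)}\Big\}
\end{equation}
when $\lambda_k(R)>0$, and $t_k^{\mQ}(R)=0$ otherwise. Here $1/0$ and a minimum over the empty set are read as $\infty$. The \emph{Guarded Graphical BH Procedure} follows Steps 1--3 with $t_k^{\mQ}$ in place of $t_k$. These levels are again nondecreasing in $R$, so Remarks (A) and (B) apply. Write $\wR^{\mQ}$ for the rejection set, and put
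\[
L(R)=\max\big\{\FDP(R),\ 1\{R\cap N\cap\mQ\ne\emptyset\}\big\}.
\]

\begin{theorem}\label{thm:guard}
Fix $\alpha\in(0,1)$, any graph and any $\mQ$. The set $\wR^{\mQ}$ contains all rejections of the graphical Bonferroni procedure. Moreover $E\,L(\wR^{\mQ})\le W\alpha$ under {\rm(P)} or {\rm(E)}, and $E\,L(\wR^{\mQ})\le\Delta\alpha$ under {\rm(V)}. In particular, the same bounds hold for the FDR and for the probability of rejecting a true hypothesis in $\mQ$.
\end{theorem}

The case $\mQ=\emptyset$ is the procedure of Section~\ref{sec:proc}. When $\mQ=[K]$ we have $t_k^{\mQ}(R)=\lambda_k(R)$, which gives a step-up graphical procedure for the FWER.

\section{Implementation}\label{sec:imp}

\subsection{General Graphs}\label{sec:lp}

Given the numbers $c_{kj}(R)$, the second maximum in \eqref{levels} is found by sorting. Add the indices $j\notin R$ to $R$ in decreasing order of $c_{kj}(R)$, and keep the largest of the successive averages, starting with that over $R$. The first maximum is the value of a linear program. The hitting probabilities $h_j^{[K]}$ that appear in it are obtained from a linear system.

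\begin{theorem}\label{thm:lp}
Let $k\in R$ with $\lambda_k(R)>0$, and let $j\in[K]$. Then $c_{kj}(R)$ is the maximum of $f(k)$ over all $f\in\mathbb R^K$ satisfying $\sum_lw_lf(l)\le1$ and
\begin{equation}\label{cone}
\begin{aligned}
0\le f(l)&\le f(j)\,h_j^{[K]}(l)&&\text{for all }l,\\
f(l)&=(Gf)(l)&&\text{for }l\in R\setminus\{j\},\\
f(l)&\le(Gf)(l)&&\text{for }l\notin R\cup\{j\}.
\end{aligned}
\end{equation}
Consequently $\wR$ and $\wR^{\mQ}$ can be computed by solving $O(K^3)$ linear programs, each with $K$ variables and $O(K)$ constraints.
\end{theorem}

\subsection{Graphs with Closed-Form Critical Values}

The \emph{weighted Holm graph} has $K\ge2$, positive weights with sum one, and $g_{kl}=w_l/(1-w_k)$ for $l\ne k$. Holm's graph is the case $w_k=1/K$. A \emph{forest} is an acyclic graph in which each hypothesis has at most one incoming arrow, and only those with no incoming arrow have positive initial weight.

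\begin{theorem}\label{thm:closed}
Let $k\in R$.
\begin{enumerate}[(a)]
\item On the weighted Holm graph,
\begin{equation}\label{holm}
t_k(R)=\frac{|R|\,w_k}{|R|\,w_k+\sum_{l\notin R}w_l}.
\end{equation}
On Holm's graph this equals $|R|/K$, so the Graphical BH Procedure is the BH procedure.
\item On Holm's graph, $t_k^{\mQ}(R)=1/(K-|R|+1)$ for $k\in\mQ$, and $t_k^{\mQ}(R)=|R|/K$ for $k\notin\mQ$.
\item On a forest, the first inequality in \eqref{gain} is an equality.
\end{enumerate}
\end{theorem}

Formula \eqref{holm} gives a weighted FDR procedure that contains the weighted Holm procedure. Part (b) says that a single step-up procedure may use the constants of \citet{Hochberg88} for the primary hypotheses and the BH constants for the others. Under (P) it then controls both error rates at level $\alpha$.

Part (c) recovers known procedures. With no arrows, $t_k(R)=|R|w_k$, which is the weighted BH procedure of \citet{Genovese06}. On the chain $1\to2\to\cdots\to K$ with $w_1=1$ and unit transition weights, $t_k(R)=K/(K-k+1)$ whenever $R\supseteq[k]$. These are the constants of \citet{Lynch17}. On a tree the levels have the form used by \citet{Lynch16}.

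For Holm's graph and for the graph with no arrows, $\Delta\le1+\log K$. This is within $1$ of the harmonic factor of \citet{BY01}.

\subsection{Sequential Data}

Suppose that hypothesis $k$ has its own data stream and a nonnegative process $E_k(n)$. When $k\in N$, assume that this process has expectation at most one at every stopping time of the whole experiment; \citet{WDR25} give conditions for this. After each round of sampling, apply the procedure to the reciprocals of the current values, and stop sampling the streams that are rejected.

The rejected values are then frozen, so the current rejection set stays self-consistent and no rejection is ever withdrawn. At any finite stopping time each value in use is $E_k$ evaluated at a stopping time, so (E) holds. Theorems~\ref{thm:main} and~\ref{thm:guard} therefore apply whatever the dependence between the streams.

\subsection{Example Revisited: Several Treatments and Two Endpoints}\label{sec:revisit}

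Consider arm $a$ in the graph of Section~\ref{sec:ex}. Let $r$ be the number of members of $R$ in the other arms. Let $u$ be the number of other arms with both hypotheses in $R$. We show in the Appendix that
\begin{equation}\label{trial}
t_{P_a}(R)=\frac{r+2}{r+2(d-u)},\qquad t_{S_a}(R)=\frac{r+2}{r+1+d-u}.
\end{equation}
The first formula holds when $P_a\in R$, and the second when $P_a,S_a\in R$. If $P_a\notin R$ then $S_a$ cannot be rejected.

If all primary hypotheses are guarded, their level becomes $1/(d-u)$, and the level of the secondary hypotheses is unchanged.

\section{Comparisons}\label{sec:comp}

\subsection{Critical Values in the Example}

Table~\ref{tab} evaluates \eqref{trial} for $d=10$. Here $v$ is the number of other arms in which only the primary hypothesis is rejected, so that $r=2u+v$. The last column is the BH constant $(r+2)/(2d)$ for a rejection set that includes both hypotheses of arm $a$.

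\begin{table}[ht]
\centering
\caption{Critical values divided by $\alpha$ for one arm of the trial in Section~\ref{sec:ex}, with $d=10$. Entries are calculated from the formulas and rounded.}\label{tab}
\medskip
\begin{tabular}{cc|c|cc|c}
\hline
$u$&$v$&Graphical Bonferroni&\multicolumn{2}{c|}{Graphical BH}&BH\\
&&&$P_a$&$S_a$&(no graph)\\\hline
0&0&0.100&0.100&0.182&0.100\\
0&4&0.100&0.250&0.400&0.300\\
2&2&0.125&0.364&0.533&0.400\\
4&0&0.167&0.500&0.667&0.500\\
4&4&0.167&0.583&0.737&0.700\\
9&0&1.000&1.000&1.000&1.000\\\hline
\end{tabular}
\end{table}

For every $d$, the denominators in \eqref{trial} are $2d+v$ and $d+u+v+1$. Since $u+v\le d-1$, the primary level is at least two thirds of the BH constant, and the secondary level is at least the BH constant. Suppose that $d\to\infty$ with $u/d$ tending to a limit in $(0,1)$. Then our levels stay bounded away from zero, while the Bonferroni level tends to zero.

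\subsection{Three Simpler Rules That Fail}\label{sec:fail}

Let $\alpha\le1/2$, and let $U$ be uniform on $(0,1)$. Each example below satisfies (P).

\emph{Multiplying the Bonferroni level by the number of rejections.} This rule rejects the largest $R$ with $p_k\le\alpha|R|\lambda_k(R)$ for all $k\in R$. On Holm's graph with $K\ge1/\alpha$, the critical value for $R=[K]$ is at least one. With independent uniform $p$-values and all hypotheses true, the FDR is one.

\emph{Adding the rejections of weighted BH.} Take $w=(0.1,0.9,0)$ and the single arrow $g_{23}=1$. Let $N=\{2,3\}$, $p_1=0.1\alpha$ and $p_2=p_3=U$. The graphical Bonferroni procedure rejects all three hypotheses when $U\le0.9\alpha$. Weighted BH rejects $1$ and $2$ when $U\le1.8\alpha$. Any procedure that contains both has
\[
\FDR\ge0.9\alpha\cdot\tfrac23+0.9\alpha\cdot\tfrac12=1.05\alpha.
\]
So property (ii) is incompatible with always containing weighted BH for the initial weights.

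\emph{Omitting the maxima in \eqref{levels}.} This rule takes the level of $k$ to be the reciprocal of $|R|^{-1}\sum_{j\in R}\kappa_{kj}(R)$. On the chain $1\to2\to3$ that is $|R|/(|R|-k+1)$ for an initial segment $R$. Let $N=\{2,3\}$, $p_1=\alpha$ and $p_2=p_3=U$. The largest self-consistent set is $\{1,2,3\}$ when $U\le3\alpha/2$, and it is $\{1,2\}$ when $3\alpha/2<U\le2\alpha$. The FDR is $\alpha+\alpha/4$.

\section{Discussion}

Any graph drawn for FWER control can be used unchanged for FDR control, under the same dependence condition as the BH procedure and without losing a rejection. The graph also determines the gain. The level of a hypothesis rises with the number of discoveries, and it is discounted to the extent that those discoveries depend on that hypothesis.

We do not claim that the procedure is admissible, and it is not in general. On Holm's graph it is the BH procedure, which \citet{Goeman26} has improved. Under (P), the proof of Theorem~\ref{thm:main} supplies an e-value for each intersection hypothesis, so the closure method of \citet{Xu25} can be applied on any graph at a higher computational cost. We also do not know whether the worst case of the factor in Theorem~\ref{thm:main}(d) can be reduced from $2\log K$ to $\log K$.

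Finally, the identity \eqref{identity} uses the Markov property. Recycling schemes in which the destination of a level depends on where it came from are not covered by our results.

\section*{Appendix: Proofs}

\subsection*{Two Lemmas}

\begin{lemma}\label{lem:chain}
{\rm(a)} If $k\in R\subseteq S$ and $j\in S$, then $\lambda_k(R)\,h_j^S(k)\le\lambda_j(S)$.

\noindent{\rm(b)} If $j\in N\cap S$, then
\[
\lambda_j(S)=\sum_{k\in N\cap S}w_k(N\cup S^c)\,h_j^S(k)\le\sum_{k\in N\cap S}w_k(N)\,h_j^S(k).
\]
\end{lemma}

\begin{proof}
(a) By the strong Markov property at the first visit to $k$, the left side is the probability that the chain reaches $k$ without leaving $R$ and from there reaches $j$ without leaving $S$. On that event the chain reaches $j$ without leaving $S$.

(b) Suppose the chain reaches $j$ without leaving $S$. Since $j\in N$, it visits $N\cup S^c$ no later than its first visit to $j$, and the first such visit is at some $k\in N\cap S$. Conversely, if the first visit to $N\cup S^c$ is at $k\in N\cap S$, then the chain has stayed in $S$ up to that time. The strong Markov property at that time gives the equality. The inequality holds because $w_k(N\cup S^c)\le w_k(N)$.
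\end{proof}

Dividing the equality in (b) by $\lambda_j(S)$ gives \eqref{identity}. The next lemma is due to \citet{BY01} and \citet{Blanchard08}. We include its short proof.

\begin{lemma}\label{lem:prds}
Assume {\rm(P)} and let $k\in N$. Let $T=T(p)\ge0$ be Borel, take finitely many values, and be nonincreasing in each coordinate of $p$. Then $E[1\{p_k\le T\}/T]\le1$, with $0/0=0$.
\end{lemma}

\begin{proof}
Let $s_1<\cdots<s_M$ be the values $s$ of $T$ with $\Pr(p_k\le s)>0$. The other values contribute nothing. Put $F_m=\Pr(T\le s_m\mid p_k\le s_m)$ and $F_0=0$. By (V),
\[
E\left[\frac{1\{p_k\le T\}}T\right]=\sum_{m=1}^M\frac{\Pr(p_k\le s_m,\ T=s_m)}{s_m}\le\sum_{m=1}^M\Pr(T=s_m\mid p_k\le s_m).
\]
For $m\ge2$ the set $\{T\le s_{m-1}\}$ is increasing, so (P) gives $\Pr(T\le s_{m-1}\mid p_k\le s_m)\ge F_{m-1}$. Hence the $m$th term on the right is at most $F_m-F_{m-1}$, and this also holds for $m=1$. The sum is at most $F_M\le1$.
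\end{proof}

\subsection*{Proof of Theorems~\ref{thm:main} and~\ref{thm:guard}}

\emph{Bounds on the levels.} If $\lambda_k(R)=0$ then \eqref{gain} is trivial, so suppose $\lambda_k(R)>0$. We have $h_j^S(k)=0$ for $j\notin D_k$. With Lemma~\ref{lem:chain}(a) this gives
\begin{equation}\label{cbound}
c_{kj}(R)\le\frac{1\{j\in D_k\}}{\lambda_k(R)},\qquad c_{kk}(R)=\frac1{\lambda_k(R)},
\end{equation}
where the maximum defining $c_{kk}(R)$ is attained at $S=R$. For $S\supseteq R$,
\[
\frac{|S\cap D_k|}{|S|}\le\frac{|D_k|}{|D_k|+|R\setminus D_k|}.
\]
This and \eqref{cbound} give the first inequality in \eqref{gain}. The second holds because every average in \eqref{levels} is at least $c_{kk}(R)/K$. From \eqref{gain}, \eqref{guardlevels} and \eqref{cbound} we also get
\begin{equation}\label{sandwich}
\lambda_k(R)\le t_k^{\mQ}(R)\le t_k(R).
\end{equation}

\emph{Containment.} Let $R_0$ be the rejection set of the graphical Bonferroni procedure. Suppose $k\in R_0$ was rejected when the set of earlier rejections was $R'$. By \eqref{lambda} and \eqref{sandwich},
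\[
p_k\le\alpha\lambda_k(R'\cup\{k\})\le\alpha\lambda_k(R_0)\le\alpha t_k^{\mQ}(R_0).
\]
So $R_0$ is self-consistent for the guarded levels, and $R_0\subseteq\wR^{\mQ}$ by Remark (A). Taking $\mQ=\emptyset$ completes part (a) of Theorem~\ref{thm:main}. Parts (b)--(d) are the case $\mQ=\emptyset$ of the error bounds in Theorem~\ref{thm:guard}, which we now prove.

\emph{A deterministic inequality.} Write $R=\wR^{\mQ}$ and $\omega_k=w_k(N)$. We claim that
\begin{equation}\label{key}
L(R)\le\sum_{k\in R\cap N}\frac{\omega_k}{t_k^{\mQ}(R)}.
\end{equation}
Assume $R\ne\emptyset$, since otherwise both sides are zero. Every $j\in R$ has $\lambda_j(R)>0$ by Remark (B). Lemma~\ref{lem:chain}(b) with $S=R$ therefore gives
\begin{equation}\label{one}
1\le\sum_{k\in R\cap N}\omega_k\,\kappa_{kj}(R)\le\sum_{k\in R\cap N}\omega_k\,c_{kj}(R)\qquad\text{for each }j\in R\cap N.
\end{equation}
Sum over $j\in R\cap N$, divide by $|R|$, and extend the sum to all $j\in R$. Taking $S=R$ in the second maximum in \eqref{levels}, we obtain
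\[
\FDP(R)\le\sum_{k\in R\cap N}\omega_k\,\frac1{|R|}\sum_{j\in R}c_{kj}(R)
\le\sum_{k\in R\cap N}\frac{\omega_k}{t_k(R)}
\le\sum_{k\in R\cap N}\frac{\omega_k}{t_k^{\mQ}(R)}.
\]
If there is a $j\in R\cap N\cap\mQ$, then $c_{kj}(R)\le1/t_k^{\mQ}(R)$ for all $k\in R$. In that case \eqref{one} shows that the right side of \eqref{key} is at least one. This proves \eqref{key}.

Now put $T_k=\alpha\,t_k^{\mQ}(\wR^{\mQ}\cup\{k\})$. If $k\in\wR^{\mQ}$ then $p_k\le T_k$, so \eqref{key} yields
\begin{equation}\label{key2}
L(\wR^{\mQ})\le\sum_{k\in N}\alpha\omega_k\,\frac{1\{p_k\le T_k\}}{T_k}.
\end{equation}

\emph{Assumption {\rm(P)}.} By Remark (A), $T_k$ is nonincreasing in $p$. It takes finitely many values. Lemma~\ref{lem:prds} and \eqref{key2} give $E\,L(\wR^{\mQ})\le\alpha\sum_{k\in N}\omega_k=W\alpha$.

\emph{Assumption {\rm(E)}.} We have $1\{p_k\le T_k\}/T_k\le1/p_k$, so \eqref{key2} gives the same bound.

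\emph{Assumption {\rm(V)}.} Put $b_k=t_k([K])$. Then $T_k\le\alpha b_k$, and $b_k\ge\lambda_k([K])\ge\omega_k$ for $k\in N$. Since $L\le1$, we may truncate each term of \eqref{key2} at one. Thus
\[
L(\wR^{\mQ})\le\sum_{k\in N:\,\omega_k>0}\psi_k(p_k),\qquad
\psi_k(s)=\min\{1,\alpha\omega_k/s\}\,1\{s\le\alpha b_k\}.
\]
Each $\psi_k$ is nonnegative and nonincreasing, so (V) implies
\[
E\,\psi_k(p_k)\le\int_0^\infty\psi_k(s)\,ds=\alpha\omega_k\{1+\log(b_k/\omega_k)\}.
\]
If $W=0$ there is nothing more to prove. Otherwise let $B=\max\{1,\sum_kb_k\}$. By concavity of the logarithm,
\[
E\,L(\wR^{\mQ})\le\alpha W\{1+\log(B/W)\}\le\alpha(1+\log B)=\Delta\alpha.
\]
The second inequality holds because $x\mapsto x\{1+\log(B/x)\}$ is increasing on $(0,B]$ and $W\le1\le B$. Finally, $b_k\le K$ by \eqref{gain}, so $B\le K^2$. \qed

\subsection*{Proof of Theorem~\ref{thm:lp}}

Let $\mC$ be the cone defined by \eqref{cone}. We show that it is generated by the vectors $h_j^S$ with $S\supseteq R\cup\{j\}$. Each of these lies in $\mC$. Indeed it satisfies $0\le h_j^S\le h_j^{[K]}$, equals one at $j$, equals $Gh_j^S$ on $S\setminus\{j\}$, and vanishes off $S$.

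Conversely, let $f\in\mC$ be nonzero. Then $f(j)>0$, and we may assume $f(j)=1$. Put $S=R\cup\{l:f(l)>0\}$ and $h=h_j^S$. We first establish two facts.

First, $f\le h$. Extend $f$ by zero to the absorbing state. Start the chain at $l\in S$, and let $\sigma$ be the first time it is at $j$ or outside $S$. Let $\tau$ be the time of its first visit to $j$. By \eqref{cone}, $f(\xi_{\min(n,\sigma)})$ is a submartingale. Using $f=0$ off $S$ and $f\le h_j^{[K]}$, we get
\[
f(l)\le h(l)+E_l\big[h_j^{[K]}(\xi_n);\ \tau>n\big]=h(l)+\Pr{}_l(n<\tau<\infty).
\]
The last term tends to zero as $n\to\infty$.

Second, $f(l)=0$ implies $h(l)=0$. This is clear if $l\notin S$. If $l\in S$ and $f(l)=0$, then $l\in R\setminus\{j\}$. So $(Gf)(l)=0$, and $f$ vanishes at every state to which $l$ has an arrow. A path that starts at $l$ and stays in $S$ therefore stays in the zero set of $f$, and it cannot reach $j$.

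Thus $f$ and $h$ have the same support. Let $\varepsilon\in(0,1]$ be the minimum of $f/h$ on that support. If $\varepsilon=1$ then $f=h$. Otherwise put $f'=(f-\varepsilon h)/(1-\varepsilon)$. Then $0\le f'\le h\le h_j^{[K]}$ and $f'(j)=1$. On $S\setminus\{j\}$ we have $Gf'-f'=(Gf-f)/(1-\varepsilon)$, and off $S$ we have $f'=0\le Gf'$. So $f'\in\mC$, and its support is strictly smaller than that of $f$. Induction on the size of the support proves the claim about $\mC$.

Now write a feasible $f$ as $\sum_Sa_Sh_j^S$ with $a_S\ge0$. For each such $S$ we have $h_j^S(k)\le c_{kj}(R)\lambda_j(S)$. When $\lambda_j(S)=0$ this uses Lemma~\ref{lem:chain}(a). Hence
\[
f(k)\le c_{kj}(R)\sum_Sa_S\lambda_j(S)=c_{kj}(R)\sum_lw_lf(l)\le c_{kj}(R).
\]
If $c_{kj}(R)>0$, equality holds for $f=h_j^S/\lambda_j(S)$ with a maximizing $S$. If $c_{kj}(R)=0$, it holds for $f=0$. Step 2 is carried out at most $K+1$ times, and each time it needs at most $K^2$ of these values. \qed

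\subsection*{Proof of Theorem~\ref{thm:closed}}

(a) On the weighted Holm graph, the chain is a sequence of independent draws from $(w_k)$ with immediate repetitions deleted. Hence, for distinct $j,k\in S$,
\[
h_j^S(k)=\lambda_j(S)=\frac{w_j}{w_j+\sum_{l\notin S}w_l}.
\]
So $c_{kj}(R)=1$ for $j\ne k$, and $c_{kk}(R)=1+\sum_{l\notin R}w_l/w_k\ge1$. The largest average in \eqref{levels} is attained at $S=R$, which gives \eqref{holm}. With equal weights $t_k(R)=|R|/K$, and the largest self-consistent set is the BH rejection set.

(b) With equal weights, $c_{kk}(R)=K-|R|+1\ge K/|R|\ge1$, and all other $c_{kj}(R)$ equal one. Substitute these values in \eqref{guardlevels}.

(c) Suppose $\lambda_k(R)>0$. Then $R$ contains the unique path from a root to $k$, so $\lambda_k(R)=\lambda_k([K])$. Every path from a root to $j\in D_k$ passes through $k$, so $\lambda_j([K])=\lambda_k([K])\,h_j^{[K]}(k)>0$. Thus equality holds in \eqref{cbound} for every $j$. Taking $S=R\cup D_k$ in \eqref{levels} gives equality in the first part of \eqref{gain}. If $\lambda_k(R)=0$, both sides are zero. \qed

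\subsection*{Derivation of \eqref{trial}}

Call an arm \emph{complete} in $S$ if both of its hypotheses are in $S$. Let $u_b(S)$ be the number of complete arms other than $b$. Take a target $j$ in arm $b$, with $j,P_b\in S$.

The chain passes through a complete arm other than $b$ without leaving $S$. Among the remaining $d-u_b(S)$ arms, the first one it enters is uniformly distributed, by symmetry. It reaches $j$ within $S$ exactly when that arm is $b$. Hence
\[
\lambda_j(S)=\frac1{d-u_b(S)}.
\]
If $P_b\notin S$, then $S_b$ cannot be reached within $S$ from any other hypothesis, and it contributes no charge to them.

Let $k$ be in arm $a$, with $k,P_a\in R\subseteq S$. There are three cases.
\begin{itemize}
\item The target is in arm $b\ne a$. Then $h_j^S(k)=\lambda_j(S)$ if arm $a$ is complete in $S$, and $h_j^S(k)=0$ otherwise. So $c_{kj}(R)=1$.
\item The target is $j=k$, or $k=P_a$ and $j=S_a$. Then $h_j^S(k)=1$, so $c_{kj}(R)=d-u$.
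\item We have $k=S_a$ and $j=P_a$. The first step must enter another complete arm, so $h_j^S(k)=\lambda_j(S)\,u_a(S)/(d-1)$. So $c_{kj}(R)=1$.
\end{itemize}
Since $d-u\ge1$, the largest average in \eqref{levels} is attained at $S=R\cup\{S_a\}$. It equals $\{2(d-u)+r\}/(r+2)$ for $k=P_a$, and $(d-u+1+r)/(r+2)$ for $k=S_a$. This is \eqref{trial}. The guarded levels stated in Section~\ref{sec:revisit} follow from the same values of $c_{kj}(R)$. \qed

\end{document}
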